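\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\AC}{\mathrm{AC}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFbase}{\mathrm{ZF_{base}}}
\newcommand{\Repl}{\mathrm{Repl}}
\newcommand{\PC}[1]{\mathrm{PC}[#1]}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bbP}{\mathbb{P}}

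\begin{document}

\title{Height-categoricity of the replacement scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gruza and \L{}e\l{}yk proved that, over adjunctive set theory with predicative
comprehension, a strong model of $\ZFC$ is determined by its ordinals and a
strong model of $\ZF$ need not be, while over G\"odel--Bernays class theory
choice makes no difference. We give a simpler proof of all three parts of this
theorem. The two positive parts follow from one induction. The counterexample
is defined by one formula on the square of any model of $\ZF$ with an
automorphism of order two. Such a model is known to exist, and we include a
short construction. As a by-product, the hypothesis of the negative part is
reduced to the consistency of $\ZF$, which is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

According to the iterative conception, there is nothing left to decide about
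the universe of sets once it is settled how long the iteration runs. Zermelo
\cite{Zermelo} made this precise by showing that full models of second-order
set theory are isomorphic whenever their ordinals are. His argument takes for
granted the totality of subsets of each model, and so it presupposes much of
what it is meant to pin down. Internal categoricity theorems, such as those of
\cite{VW} and \cite{Vaananen}, replace full semantics by derivability in an
axiomatic system. One can then ask how much this system has to know.

\bigskip

Building on \cite{EL}, Gruza and \L{}e\l{}yk \cite{GL} set up a framework in
which the metatheory is an explicit parameter. Their paper culminates in an
analysis of Zermelo's theorem \cite[Theorem 5.5]{GL} (see also the summary in
\cite{ELadd}). For models of the axiom of choice, adjunctive set theory $\AS$
is a sufficient metatheory. For arbitrary models it is not, but the replacement
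scheme is. Each of the three statements has its own proof in \cite{GL}. The
first uses a reduction to models with absolute equality. It then lifts the
isomorphism of ordinals through three power sets and codes sets by well-founded
graphs, as in the theorem of Vop\v{e}nka and Balcar
\cite[Theorem 13.28]{Jech}. The second uses an $\omega$-model of $\ZF$ which is
generated by indiscernibles and has only definable ordinals. This model is
taken from Enayat's work \cite{EnayatDO}, and the result assumes the
consistency of $\ZFC$ with the existence of an uncountable well-founded model
of $\ZFC$ in $L$. Hereditarily finite sets are built over two copies of the
model, and for each tuple of parameters an automorphism fixing that tuple is
found. The third rests on a classification of the strong models of replacement
\cite[Lemma 5.2]{GL}; a related comparison of ranks appears in \cite{ELM}.

\bigskip

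The purpose of this note is to prove the theorem with less. Our main tool is
the formula
\begin{equation}\tag{$*$}\label{eq_star}
(\exists\xi\in\Ord)\,\bigl(\langle\xi,a\rangle\in s\ \land\
\langle\xi,b\rangle\in t\bigr),
\end{equation}
by which a set $s$ of one model and a set $t$ of another jointly code a
relation between the two models. With choice, every isomorphism between rank
initial segments has such a code, and Zermelo's induction goes through. Without
choice, the codes are still closed under adding one pair, so \eqref{eq_star} is
itself the membership relation of a model of $\AS$. This model is our
counterexample. The second observation is that parameters can be ignored,
because a definable automorphism of a model of $\ZF$ is trivial whatever
parameters define it. Hence a \emph{single} nontrivial automorphism fixing the
ordinals is enough, and neither indiscernibles nor $\omega$-models are needed.
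Section~1 fixes the definitions, and Section~2 contains three lemmas. The
required automorphism is provided by a theorem of Cohen \cite{Cohen} and
Morris, which we prove in Section~3, so that only textbook facts are used
without proof. The pieces are put together in Section~4.

\section{Preliminaries}

We recall the notions from \cite{GL} that occur in the theorem, and then the
two facts about forcing that we need.

The axioms of $\AS$ say that there is an empty set, and that for all $x,y$
there is a set whose elements are exactly $y$ and the elements of $x$.
Extensionality is not assumed. A \emph{scheme} is a sentence which may contain
an additional unary predicate $P$. We write $\ZFbase$ for the conjunction of
the axioms of $\ZF$ other than separation and replacement. The scheme $\Repl$
says that if $P$ is the graph of a partial function, then the image of any set
under it is a set.

\begin{defn}
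For a scheme $\sigma$, the theory $\PC{\sigma}$ speaks of objects and classes.
Its axioms are $\forall X\,\sigma[X/P]$ and comprehension for formulas without
class quantifiers, in which object and class parameters are allowed.
\end{defn}

Let $(\calA,\calX)\models\PC{\AS}$, where $\calX$ is the collection of classes.
Any two objects have at least one Kuratowski pair, and a pair determines its
coordinates. So binary relations can be coded by members of $\calX$, and we
call the coded relations classes too. Every unary or binary relation that is
first-order definable from finitely many objects and classes is a class.

\begin{defn}
A \emph{strong model} of a scheme $\tau$ in $(\calA,\calX)$ is a structure
$\calM$ whose domain, equality and relations are classes, and such that
$(\calM,Y)\models\tau$ for every subclass $Y$ of the domain that is invariant
under the equality of $\calM$.
\end{defn}

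The equality of $\calM$ is only required to be a congruence. We identify
$\calM$ with its quotient, and a relation on or between quotients with the
corresponding invariant relation on representatives. A first-order definition
over the quotients becomes one over the representatives when equality is read
as the congruence. Thus the closure property of classes stated above persists,
and no assumption on equality is needed.

A strong model of $\ZFbase+\Repl$ satisfies $\ZF$, with replacement and hence
separation for all classes. By foundation, it also satisfies $\in$-induction
for all classes. We do not distinguish a set of such a model from the class of
its elements.

\begin{defn}
Let $\sigma$ be $\AS$ or $\ZFbase+\Repl$. A set-theoretic scheme $\tau$ is
\emph{height-categorical in} $\sigma$ if $\PC{\sigma}$ proves the following:
whenever $\calM_1,\calM_2$ are strong models of $\tau$ and some class is an
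isomorphism from $\Ord^{\calM_1}$ onto $\Ord^{\calM_2}$, some class is an
isomorphism from $\calM_1$ onto $\calM_2$.
\end{defn}

By the completeness theorem, this can be checked model by model.

\bigskip

Now let $\calW$ be a countable model of $\ZFC$, not necessarily well-founded.
In $\calW$, let $\Gamma$ be a group of permutations of a set $N$, acting by
automorphisms on a forcing notion $\bbP$, and hence on $\bbP$-names. A finite
set $E\subseteq N$ is a \emph{support} of a name $\dot x$ if
$\pi\dot x=\dot x$ for every $\pi\in\Gamma$ that fixes $E$ pointwise. Let $\HS$
be the class of names which hereditarily have supports. It is closed under the
action of $\Gamma$.

\begin{fact}[{see \cite[14.37 and 15.51]{Jech}}]\label{fact_sym}
\

\textbf{a.} In $\calW$, if $\pi\in\Gamma$ and $p\Vdash\varphi(\dot x,\dot y)$,
then $\pi p\Vdash\varphi(\pi\dot x,\pi\dot y)$.

\textbf{b.} Let $G$ be a filter on $\bbP$ that meets all dense sets of $\calW$.
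For names in $\HS$, declare $\dot x=\dot y$ or $\dot x\in\dot y$ true when some
member of $G$ forces it in $\calW$. The resulting quotient structure $\HS/G$ is
a model of $\ZF$.\footnote{This is the usual symmetric extension, presented
without evaluating names recursively. Well-foundedness of $\calW$ is irrelevant
here: $\ZFC$ proves of each axiom of $\ZF$ that it is forced to hold in the
symmetric submodel, and the truth lemma for the quotient is an external
induction on formulas. See \cite{Corazza} on forcing over ill-founded models.}
\end{fact}

\section{Ground work}

\subsection{Codes for isomorphisms}

Zermelo's argument shows by induction on $\alpha$ that the $\alpha$-th levels
of two models are isomorphic. The only obstacle to repeating it in $\PC{\AS}$
is the class quantifier in the induction hypothesis. The first lemma says that
it suffices to replace this quantifier by a quantifier over objects.

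\begin{lem}\label{lem_codes}
In a model $(\calA,\calX)$ of $\PC{\AS}$, let $\calM_1,\calM_2$ be strong
models of $\ZFbase+\Repl$. Identify their ordinals along a class isomorphism,
and write $V^i_\alpha$ for $(V_\alpha)^{\calM_i}$. Suppose that there is a
formula $\rho(a,b,\bar c)$, with parameters but without class quantifiers, such
that for every $\alpha$, every class isomorphism from $V^1_\alpha$ onto
$V^2_\alpha$ has the form
\[
R_{\bar c}=\{(a,b)\colon\rho(a,b,\bar c)\}
\]
for some objects $\bar c$. Then there is a class isomorphism from $\calM_1$
onto $\calM_2$.
\end{lem}

\begin{proof}
Call $\bar c$ a \emph{code for} $\alpha$ if $R_{\bar c}$ is an isomorphism from
$V^1_\alpha$ onto $V^2_\alpha$. This is a first-order condition, so the
ordinals that have a code form a class. Since the levels are transitive, any
such isomorphism $h$ satisfies $h(x)=h[x]$, where $h[x]$ is the pointwise image
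of $x$. By $\in$-induction, any two coded isomorphisms agree where both are
defined, so they form a chain under inclusion.

Suppose that every $\beta<\alpha$ has a code. Let $H$ be the union of the
relations $R_{\bar c}$, over all codes $\bar c$ for ordinals below $\alpha$.
Then $H$ is a class, and it maps $V^1_\beta$ isomorphically onto $V^2_\beta$
for each $\beta<\alpha$. If a set $x$ of $\calM_1$ is included in $V^1_\beta$,
then $H[x]$ is a subclass of $V^2_\beta$, and so it is a set of $\calM_2$ by
separation. The same holds for $H^{-1}$. As
$V_\alpha=\bigcup_{\beta<\alpha}\calP(V_\beta)$, the map $x\mapsto H[x]$ is a
class bijection from $V^1_\alpha$ onto $V^2_\alpha$. If $y\in x\in V^1_\alpha$,
then $H[y]=H(y)\in H[x]$, and likewise for the inverse map. So this bijection
is an isomorphism, and by assumption $\alpha$ has a code.

By induction, every ordinal has a code. The union of all coded isomorphisms is
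a class isomorphism from $\calM_1$ onto $\calM_2$.
\end{proof}

When the ground structure satisfies replacement, its own sets will serve as
codes, thanks to the following observation.

\begin{lem}\label{lem_setlike}
Let $(\calA,\calX)\models\PC{\ZFbase+\Repl}$, and let $\calM$ be a strong model
of $\ZFbase+\Repl$ whose equality is that of $\calA$. Then for every
$x\in\calM$, the class $X=\{y\colon y\in^{\calM}x\}$ is a set of $\calA$.
\end{lem}

\begin{proof}
Order $\Ord^{\calM}$ by rank in $\calA$, breaking ties by $\in^{\calM}$. The
predecessors of any element form a set of $\calA$, and every nonempty subclass
has a least element because $\calM$ is strong. So this order is isomorphic to
$\Ord^{\calA}$ or to an ordinal of $\calA$. In both cases some class function
maps $\Ord^{\calA}$ onto $\Ord^{\calM}$.

If $X$ is not a set of $\calA$, then the $\calA$-ranks of its elements form an
unbounded class of ordinals, which has order type $\Ord^{\calA}$. Composing, we
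get a class function from $X$ onto $\Ord^{\calM}$. By replacement in $\calM$,
the ordinals of $\calM$ form a set of $\calM$, which is impossible.
\end{proof}

\subsection{The square of a model}

We now read \eqref{eq_star} as a membership relation.

\begin{lem}\label{lem_square}
If some model $\calM$ of $\ZF$ has an automorphism $j\neq\id$ that fixes all
its ordinals, then $\ZFbase+\Repl$ is not height-categorical in $\AS$.
\end{lem}

\begin{proof}
Let $\calA=(M\times M,\varepsilon)$, where
\[
(a,b)\eps(s,t)\quad\text{iff}\quad
\calM\models(\exists\xi\in\Ord)\,
\bigl(\langle\xi,a\rangle\in s\land\langle\xi,b\rangle\in t\bigr).
\]
Then $\calA\models\AS$. Indeed, $(\emptyset,\emptyset)$ is empty, and to adjoin
$(a,b)$ to $(s,t)$ we take
$(s\cup\{\langle\xi,a\rangle\},\,t\cup\{\langle\xi,b\rangle\})$, where $\xi$
exceeds the ranks of $s$ and $t$. Since $j$ fixes the ordinals,
$J(a,b)=(a,j(b))$ is an automorphism of $\calA$.

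Below, ``definable'' means definable in $\calM$ with parameters. Put
\[
\calX=\{X\subseteq M\times M\colon\ X\text{ and }J[X]\text{ are both definable}\}.
\]
Suppose that a first-order formula defines $Y$ over $\calA$ from objects $c_i$
and classes $X_i\in\calX$. Then the same formula defines $J[Y]$ from the
$J(c_i)$ and $J[X_i]$. Since $\varepsilon$ is definable, so are $Y$ and $J[Y]$.
Hence $(\calA,\calX)\models\PC{\AS}$. For the same reason, a binary relation on
$\calA$ is a class exactly when both it and its image under $J$ are definable.

Let $\calM_1$ and $\calM_2$ be the copies of $\calM$ on the axes
$M\times\{\emptyset\}$ and $\{\emptyset\}\times M$. Their domains and
relations, and the isomorphism $(\xi,\emptyset)\mapsto(\emptyset,\xi)$ between
their ordinals, are definable and $J$-invariant, so they are classes. Both
copies are strong models of $\ZFbase+\Repl$, because all classes are definable
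and $\calM\models\ZF$.

Suppose that a class $H$ is an isomorphism from $\calM_1$ onto $\calM_2$, and
write $H(a,\emptyset)=(\emptyset,h(a))$. The image of $H$ under $J$ sends
$(a,\emptyset)$ to $(\emptyset,j(h(a)))$. Thus both $h$ and $j\circ h$ are
definable automorphisms of $\calM$. By $\in$-induction in $\calM$, both are the
identity. Therefore $j=\id$, a contradiction.
\end{proof}

\section{An automorphism of order two}

The next theorem is due to Cohen \cite{Cohen} and, in a more general form, to
Morris. Another proof was given by Anapolitanos; see the introduction of
\cite{EnayatAut} for the history. We claim neither the statement nor the
general method, which is to choose a generic filter over an
$\omega$-nonstandard model so that it is invariant under an external symmetry
(compare \cite{HM}). Layers of generic sets like those below go back to Monro
\cite{Monro}.

The idea is to build the filter and the symmetry together. Each dense set can
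be met symmetrically, at the price of moving points one layer further down. If
we start at a nonstandard layer, we can pay this price infinitely often.

\begin{thm}[Cohen, Morris]\label{thm_inv}
If $\ZF$ is consistent, then some model of $\ZF$ has an automorphism
$j\neq\id$ with $j\circ j=\id$.
\end{thm}

\begin{proof}
By G\"odel's relative consistency theorem and compactness, there is a countable
$\calW\models\ZFC$ with a nonstandard natural number $n$. We begin by working
in $\calW$.

A \emph{node} is an element $(k,l)$ of $N=\omega\times\omega$, and $k$ is its
\emph{layer}. An \emph{edge} is a pair of nodes $(u,v)$ such that the layer of
$v$ is one more than that of $u$. Let $\bbP$ consist of the finite partial
functions from edges to $\{0,1\}$, ordered by reverse inclusion. A node
\emph{occurs} in $p$ if it is an endpoint of an edge in $\dom(p)$. Let $\Gamma$
be the group of layer-preserving permutations of $N$ that fix layer $0$
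pointwise. It acts on $\bbP$ by $(\pi p)(\pi u,\pi v)=p(u,v)$.

Put $\dot a_{(0,l)}=\check l$, and for $v$ in a positive layer put
\[
\dot a_v=\bigl\{\langle\dot a_u,\{(u,v)\mapsto1\}\rangle\colon\
(u,v)\text{ is an edge}\bigr\}.
\]
By induction on layers, $\pi\dot a_v=\dot a_{\pi v}$ for $\pi\in\Gamma$, and so
$\dot a_v\in\HS$. Moreover, $\Vdash\dot a_v\neq\dot a_w$ for distinct $v,w$ in
the same layer. This is clear for layer $0$. For a higher layer, given $p$,
take a node $u$ of the preceding layer that does not occur in $p$, and extend
$p$ by $(u,v)\mapsto1$ and $(u,w)\mapsto0$. The extension forces
$\dot a_u\in\dot a_v$ and, by the induction hypothesis,
$\dot a_u\notin\dot a_w$.

For $m\in\omega$, an \emph{$m$-stage} is a triple $(E,p,\pi)$ such that:
\begin{itemize}
\item $E$ is a finite set of nodes, and $p$ is a condition defined exactly on
the edges with both endpoints in $E$;
\item $\pi\in\Gamma$, $\pi\circ\pi=\id$ and $\pi p=p$;
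\item every node moved by $\pi$ belongs to $E$ and has layer greater than $m$.
\end{itemize}

\medskip\noindent\textbf{Claim.}
\emph{If $(E,p,\pi)$ is an $(m+1)$-stage and $D\subseteq\bbP$ is dense, then
there is an $m$-stage $(E',p',\pi')$ such that $E\subseteq E'$, $\pi'$ agrees
with $\pi$ on $E$, and $p'$ extends both $p$ and a member of $D$.}

\medskip
Take $q\in D$ extending $p$. Let $C$ be the set of nodes outside $E$ that occur
in $q$ and have layer greater than $m$. Give each node of $C$ its own
\emph{twin}: a node of the same layer that is outside $E$ and does not occur in
$q$. Let $\pi'$ exchange each node of $C$ with its twin and agree with $\pi$
elsewhere. Then $\pi'\in\Gamma$ and $\pi'\circ\pi'=\id$.

We check that $q$ and $\pi'q$ are compatible, that is, $q(\pi'e)=q(e)$ whenever
both $e$ and $\pi'e$ are in $\dom(q)$. Since twins do not occur in $q$, no
endpoint of such an $e$ is a twin or a member of $C$. Hence $\pi'e=\pi e$. If
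both endpoints are in $E$, then $q(\pi e)=p(\pi e)=p(e)=q(e)$. Otherwise one
endpoint is outside $E\cup C$, so its layer is at most $m$. Then both endpoints
have layer at most $m+1$, and so $\pi e=e$.

Thus $q\cup\pi'q$ is a condition fixed by $\pi'$. Let $E'$ consist of $E$ and
the nodes occurring in this condition; it contains every node moved by $\pi'$.
Extend $q\cup\pi'q$ to $p'$ by giving the value $0$ to all remaining edges with
both endpoints in $E'$. Then $\pi'p'=p'$, and the claim is proved.

\bigskip
We now step outside $\calW$ and list its dense subsets of $\bbP$ as
$D_0,D_1,\ldots$\,. Take distinct nodes $v,w$ of layer $n+1$. Let
$E_0=\{v,w\}$, let $p_0=\emptyset$, and let $\pi_0$ be the transposition of $v$
and $w$. This is an $n$-stage. Since $n$ is nonstandard, we can apply the claim
to $D_0,D_1,\ldots$ in turn, obtaining an $(n-i)$-stage $(E_i,p_i,\pi_i)$ for
every standard $i$. The conditions $p_i$ generate a filter $G$ that meets every
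$D_i$. By Fact~\ref{fact_sym}.b, $\calM=\HS/G$ is a model of $\ZF$.

Every set of nodes that is finite in the sense of $\calW$ is included in some
$E_i$, because the conditions in which all its members occur are dense. So each
$\dot x\in\HS$ has a support included in some $E_i$. For $k\geq i$ the
permutation $\pi_i^{-1}\pi_k$ fixes $E_i$ pointwise, whence
$\pi_k\dot x=\pi_i\dot x$. Write $\dot x^{*}\in\HS$ for this eventual value.
For large $k$ we have $\dot x^{**}=\pi_k\pi_k\dot x=\dot x$.

If a member of $G$ forces $\dot x\in\dot y$, then so does $p_k$ for all large
$k$. By Fact~\ref{fact_sym}.a, for large $k$ the condition $\pi_kp_k=p_k$ then
forces $\dot x^{*}\in\dot y^{*}$. The same holds for equality, and the converse
implications follow from $\dot x^{**}=\dot x$. Hence $\dot x\mapsto\dot x^{*}$
induces an automorphism $j$ of $\calM$ with $j\circ j=\id$. It exchanges the
two distinct elements named by $\dot a_v$ and $\dot a_w$.
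\end{proof}

\section{Height-categoricity of Zermelo--Fraenkel set theory}

We can now prove \cite[Theorem 5.5]{GL}. Parts a and c are as stated there,
and part b has a weaker hypothesis.

\begin{thm}
\

\textbf{a.} $\ZFbase+\Repl+\AC$ is height-categorical in $\AS$.

\textbf{b.} If $\ZF$ is consistent, then $\ZFbase+\Repl$ is not
height-categorical in $\AS$.\footnote{The hypothesis is also necessary, since
the strong models in any counterexample are models of $\ZF$.}

\textbf{c.} $\ZFbase+\Repl$ is height-categorical in $\ZFbase+\Repl$.
\end{thm}

\begin{proof}
\

a. In a model of $\PC{\AS}$, let $\calM_1,\calM_2$ be strong models of
$\ZFbase+\Repl+\AC$, with their ordinals identified along a class isomorphism.
We apply Lemma~\ref{lem_codes} to the formula \eqref{eq_star}, that is, to
\[
\rho(a,b,s,t)\ :=\ (\exists\xi\in\Ord)\,
\bigl((\langle\xi,a\rangle\in s)^{\calM_1}\land
(\langle\xi,b\rangle\in t)^{\calM_2}\bigr).
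\]
Let $h$ be a class isomorphism from $V^1_\alpha$ onto $V^2_\alpha$. By choice,
$\calM_1$ contains a bijection $s$ from an ordinal $\kappa$ onto $V^1_\alpha$.
Then $h\circ s$ is a class function from $\kappa$ into $\calM_2$. By
replacement in $\calM_2$, its graph is a set $t$ of $\calM_2$. Now
$R_{s,t}=\{(s(\xi),h(s(\xi)))\colon\xi<\kappa\}=h$, as
required.\footnote{Choice was used in $\calM_1$ only.}

\bigskip
b. Take the model and the automorphism $j$ from Theorem~\ref{thm_inv}. For an
ordinal $\alpha$, applying $j$ turns each of the inequalities $\alpha<j(\alpha)$
and $j(\alpha)<\alpha$ into the other, so neither holds. Thus $j$ fixes all
ordinals, and Lemma~\ref{lem_square} applies.

\bigskip
c. In a model $(\calA,\calX)$ of $\PC{\ZFbase+\Repl}$, let $\calM_1,\calM_2$ be
strong models of $\ZFbase+\Repl$, with their ordinals identified along a class
isomorphism. Replace each equivalence class of the equality of $\calM_i$ by the
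set of its members of least rank in $\calA$ (Scott's trick). This is a class
isomorphism, so we may assume that both models have the equality of $\calA$. By
Lemma~\ref{lem_setlike}, the elements of each $V^i_\alpha$ form a set of
$\calA$. By separation in $\calA$, every class isomorphism from $V^1_\alpha$
onto $V^2_\alpha$ is then a set of $\calA$. Therefore Lemma~\ref{lem_codes}
applies with $\rho(a,b,c):=\langle a,b\rangle\in c$.
\end{proof}

\begin{thebibliography}{E{\L}M26}

\bibitem[Coh74]{Cohen}
P.~J. Cohen, \emph{Automorphisms of set theory}, Proceedings of the Tarski
Symposium, Proc. Sympos. Pure Math. 25, Amer. Math. Soc., 1974, 325--330.

\bibitem[Cor07]{Corazza}
P.~Corazza, \emph{Forcing with non-wellfounded models}, Australas. J. Log. 5
(2007), 20--57.

\bibitem[Ena05]{EnayatDO}
A.~Enayat, \emph{Models of set theory with definable ordinals}, Arch. Math.
Logic 44 (2005), 363--385.

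\bibitem[Ena26]{EnayatAut}
A.~Enayat, \emph{Automorphism groups of models of set theory}, 2026,
arXiv:2611.41031.

\bibitem[E{\L}24]{EL}
A.~Enayat and M.~\L{}e\l{}yk, \emph{Categoricity-like properties in the first
order realm}, Journal for the Philosophy of Mathematics 1 (2024).

\bibitem[E{\L}26]{ELadd}
A.~Enayat and M.~\L{}e\l{}yk, \emph{Corrigendum \& Addendum to
``Categoricity-like properties in the first order realm''}, 2026,
arXiv:2603.06711.

\bibitem[E{\L}M26]{ELM}
A.~Enayat, M.~\L{}e\l{}yk and J.~Molenda, \emph{Solidity and categoricity in
set theory}, 2026, arXiv:2612.48524.

\bibitem[G{\L}25]{GL}
P.~Gruza and M.~\L{}e\l{}yk, \emph{Definiteness properties of first-order
schemes}, arXiv preprint, November 2025.

\bibitem[Her83]{HM}
E.~G. Hernandez Manfredini, \emph{Automorphisms of Boolean-value models of
set-theory}, thesis, 1983, Royal Holloway repository.

\bibitem[Jec03]{Jech}
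T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[Mon73]{Monro}
G.~P. Monro, \emph{Models of ZF with the same sets of sets of ordinals}, Fund.
Math. 80 (1973), 105--110.

\bibitem[V\"a\"a19]{Vaananen}
J.~V\"a\"an\"anen, \emph{An extension of a theorem of Zermelo}, Bull. Symb.
Log. 25 (2019), 208--212.

\bibitem[VW15]{VW}
J.~V\"a\"an\"anen and T.~Wang, \emph{Internal categoricity in arithmetic and
set theory}, Notre Dame J. Form. Log. 56 (2015), 121--134.

\bibitem[Zer30]{Zermelo}
E.~Zermelo, \emph{\"Uber Grenzzahlen und Mengenbereiche}, Fund. Math. 16
(1930), 29--47.

\end{thebibliography}

\end{document}
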